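\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\lar}{\longrightarrow}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Sym}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\HH}{{\rm H}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\rank}{rank}
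\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\def\demo{\noindent{\em Proof. }}
\def\QED{\hfill$\Box$}

\begin{document}

\title{\LARGE\sc Factorial Symmetric Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{AMS 2020 {\it Mathematics Subject Classification}:
Primary 13A30, 13F15; Secondary 13H10, 14M15.\\
\indent {\it Keywords}: symmetric algebra, factorial ring, Cohen--Macaulay ring,
Pfaffian hypersurface, Fano variety of lines.}}

\begin{abstract}
\noindent We show that a factorial symmetric algebra over a Cohen--Macaulay ring
need not be Cohen--Macaulay. Examples exist in every characteristic over
isolated hypersurface singularities of dimension five, whereas there are none
over Gorenstein rings of smaller dimension. In characteristic zero we also
consider the symmetric algebra, over the Pl\"ucker ring, that describes the
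lines lying on hypersurfaces of degree $e$ in $\pp^{n-1}$. We prove that it is
factorial exactly when $e\leq n-3$ and that, in this range, it is
Cohen--Macaulay exactly when $(e+1)^2<4(n-2)$. This gives examples in which the
base ring has a rational singularity, the module is maximal Cohen--Macaulay, and
the algebra satisfies any prescribed Serre condition while having arbitrarily
large Cohen--Macaulay defect.
\end{abstract}

\section{Introduction}

Let $R$ be a Noetherian domain, let $E$ be a finite $R$-module, and let
$\Sym(E)=\bigoplus_{j\geq 0}\Sym_j(E)$ be its symmetric algebra. By a theorem
of Samuel, $\Sym(E)$ is factorial if and only if $R$ is factorial and all the
symmetric powers $\Sym_j(E)$ are reflexive (see \cite{Samuel}). Unique
factorization thus amounts to infinitely many depth conditions, and one would
like to know how much depth they force on the algebra as a whole.

Samuel also asked whether factorial rings are Cohen--Macaulay. In this
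generality the answer is negative, as was shown by means of rings of invariants
and of section rings of projective varieties (see \cite{Bertin}, \cite{FK},
\cite{Mori}). Those examples do not decide the following case, which we will
call {\it Samuel's question for symmetric algebras\/}:
\begin{quote}
{\it If $R$ is Cohen--Macaulay and $\Sym(E)$ is factorial, is $\Sym(E)$
Cohen--Macaulay?}
\end{quote}
All the earlier results known to us are affirmative. When $E$ has projective
dimension one, a factorial $\Sym(E)$ is a complete intersection over $R$ (see
\cite{Avramov}). Herzog, Simis and Vasconcelos derived Cohen--Macaulayness from
depth conditions on the terms of their approximation complex. Over a {\it
regular\/} local ring, where the question has received the most attention, their
{\it factorial conjecture\/} predicts that modules of projective dimension at
most one are the only source of factorial symmetric algebras (see \cite{HSV},
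\cite{Vbook}).

The purpose of this paper is to answer the displayed question in the negative,
and to find the least dimension of a Gorenstein base ring over which it fails.
Our base rings have an isolated singular point. The case of a regular base, and
with it the factorial conjecture, is not settled here.

\medskip

There are two sections. The first one relates the local cohomology of $\Sym(E)$
to that of the exterior powers of the module of relations of $E$. It contains
the affirmative part of the answer: a factorial symmetric algebra over a
Gorenstein ring of dimension at most four is Cohen--Macaulay
(Theorem~\ref{dimfour}). It closes with the criterion on which the examples
rest (Proposition~\ref{criterion}). Roughly speaking, local cohomology in
degree $q$ of the $t$th exterior power reappears in degree $q-t$ in the
symmetric algebra. It does no harm to factoriality as long as $q-t\geq 2$, but
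it may well destroy the Cohen--Macaulay property.

The second section realizes this situation in two ways. We begin with the
cokernel of a general alternating map of vector bundles on $\pp^5$. It has rank
two on the Pfaffian hypersurface, and it leads to factorial symmetric algebras
over five-dimensional hypersurface rings that fail even Serre's condition
$(S_3)$ (Theorem~\ref{pfaffian}). The construction works in every
characteristic and shows that the bound in Theorem~\ref{dimfour} is sharp. In
the simplest case the base is the cone over a sextic fourfold
(Example~\ref{sextic}).

One might hope to restore an affirmative answer by asking more of the
singularity of $R$, of the depth of $E$, or of the Serre conditions satisfied
by $\Sym(E)$. Our other construction shows that rational singularities, maximal
depth and any fixed Serre condition are insufficient even when imposed
together. Here $R$ is the Pl\"ucker ring of the Grassmannian of lines in
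$\pp^{n-1}$, and $\Sym(E)$ describes the incidence between lines and
hypersurfaces of degree $e$. For all $n\geq 4$ and $e\geq 1$ we decide whether
this algebra is factorial and, if it is, whether it is Cohen--Macaulay and
which Serre conditions it satisfies (Theorem~\ref{lines} and
Corollary~\ref{defect}). The method of computation, a Koszul complex combined
with Bott's theorem, is the one Debarre and Manivel used to study the
projective normality of Fano schemes (see \cite{DM}).

\section{The depth of a symmetric algebra}

All rings are Noetherian. We write $M^*=\Hom_R(M,R)$ and use the following
three facts.
\begin{itemize}
\item {\it Samuel's criterion\/} (\cite{Samuel}). For a finite module $E$ over a
domain $R$, the algebra $\Sym(E)$ is factorial if and only if $R$ is factorial
and every $\Sym_j(E)$ is reflexive.
\item {\it The acyclicity lemma\/} (\cite{PS}). A complex $0\to C_s\to\cdots\to
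C_0$ of finite modules over a local ring is acyclic provided $\depth C_t\geq t$
and $\HH_t(C_\bullet)$ has finite length for every $t\geq 1$.
\item Over a normal domain $R$, a finite module $M$ is reflexive if and only if
$\depth M_\fp\geq\min\{2,\dim R_\fp\}$ for every prime $\fp$ (see
\cite[1.4.1]{BH}).
\end{itemize}

\subsection{The approximation complex}\label{setting}

Throughout this section $(R,\fm)$ is a Cohen--Macaulay normal local domain of
dimension $d$, and
\begin{equation}\label{presentation}
0\lar Z\lar F\lar E\lar 0
\end{equation}
is an exact sequence of finite $R$-modules in which $F$ is free and $Z$ is
reflexive of rank $c$. We set
\[ P=\Sym(F),\qquad J=ZP,\qquad S=\Sym(E)=P/J,\qquad Z_t=(\wedge^tZ)^{**}. \]
Thus $P$ is a polynomial ring over $R$, and $Z_0=R$, $Z_1=Z$, $Z_t=0$ for
$t>c$. If $R$ is factorial then $Z_c\simeq R$, since $Z_c$ is reflexive of rank
one.

The double dual over $P$ of the Koszul complex of the map $Z\otimes_RP[-1]\to
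P$ is a complex of graded $P$-modules
\[ \cZ_\bullet:\qquad 0\lar Z_c\otimes_RP[-c]\lar\cdots\lar
Z_1\otimes_RP[-1]\lar P\lar 0 \]
with $\HH_0(\cZ_\bullet)=S$. This is the approximation complex of \cite{HSV}.
For $z\in Z$, multiplication by the linear form $z\in P$ is null-homotopic on
the Koszul complex, hence also on $\cZ_\bullet$. Therefore $J$ annihilates the
homology of $\cZ_\bullet$.

The next lemma is standard (cf.\ \cite{HSV}, \cite{Vbook}); we supply the short
argument.

\begin{Lemma}\label{standard}
Assume that $S$ is a domain.
\begin{enumerate}
\item[{\rm (a)}] If $Z\subset\fm F$, then $\fm S$ is a prime ideal of height
$d-c$.
\item[{\rm (b)}] If $Z_1,\ldots,Z_c$ are maximal Cohen--Macaulay modules, then
$S$ is Cohen--Macaulay.
\end{enumerate}
\end{Lemma}
\demo The prime ideal $J$ contracts to zero in $R$, and after inverting the
nonzero elements of $R$ it is generated by $c$ independent linear forms. Hence
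$\height J=c$.

(a) The prime $\fm P$ has height $d$ and contains $J$. As $P_{\fm P}$ is
Cohen--Macaulay, $\fm S=\fm P/J$ has height $d-c$.

(b) Suppose that $\cZ_\bullet$ is not acyclic, and let $\fP$ be a minimal prime
of the support of $\bigoplus_{t\geq 1}\HH_t(\cZ_\bullet)$. Since $\fP\supset
J$, all terms of $(\cZ_\bullet)_\fP$ have depth $\height\fP\geq c$. This
contradicts the acyclicity lemma. So $\cZ_\bullet$ is a resolution of $S$, and
for every prime $\fP\supset J$ we obtain $\depth S_\fP\geq\height\fP-c=\dim
S_\fP$. \QED

\subsection{Base rings of dimension at most four}

A Cohen--Macaulay factorial ring that is a homomorphic image of a regular local
ring is Gorenstein (see \cite{Murthy}). For the rings that occur in geometry,
the Gorenstein hypothesis below is therefore no restriction.

\begin{Theorem}\label{dimfour}
Let $R$ be a Gorenstein ring of dimension at most four and let $E$ be a finite
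$R$-module. If $\Sym(E)$ is factorial, then it is Cohen--Macaulay.
\end{Theorem}
\demo We may assume that $(R,\fm)$ is local and that $E$ is not free. By
Samuel's criterion $R$ is factorial and all $\Sym_j(E)$ are reflexive; in
particular $d\geq 2$. Let (\ref{presentation}) come from a minimal generating
set of $E$. As $E$ is reflexive,
\begin{equation}\label{thirdsyzygy}
\depth Z_\fp\geq\min\{3,\dim R_\fp\}\qquad\mbox{for every prime }\fp .
\end{equation}
An $R$-regular sequence of length two is regular on every nonzero reflexive
module, hence on $S$. Thus $\height\fm S\geq 2$, and Lemma~\ref{standard}(a)
gives $c\leq d-2\leq 2$. In view of Lemma~\ref{standard}(b) and the isomorphism
$Z_c\simeq R$, it only remains to show that $Z$ is maximal Cohen--Macaulay when
$c=2$ and $d=4$.

In this case the pairing $Z\times Z\to Z_2\simeq R$ induces a map $Z\to Z^*$
of reflexive modules. It is bijective in codimension one, hence bijective.
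Choose an exact sequence $0\to N\to G\to Z\to 0$ with $G$ finite free. By
(\ref{thirdsyzygy}), $\depth N\geq 4$ and $Z$ is maximal Cohen--Macaulay on the
punctured spectrum. Since $R$ is Gorenstein, it follows that
$\Ext^i_R(Z,R)=0$ for $i\geq 2$ and that $L=\Ext^1_R(Z,R)$ has finite length.
The exact sequence
\[ 0\lar Z^*\lar G^*\lar N^*\lar L\lar 0, \]
in which $\depth G^*=4$ and $\depth N^*\geq 2$, now yields
$L\simeq\HH^2_\fm(Z^*)\simeq\HH^2_\fm(Z)=0$. By local duality, $Z$ is maximal
Cohen--Macaulay. \QED

\subsection{Modules free on the punctured spectrum}

We keep the notation of Section~\ref{setting} and add the following hypothesis,
in which $q<d$ is a fixed integer:
\begin{quote}
$(\ast)$\quad $E$ is locally free on the punctured spectrum of $R$, and
$\HH^i_\fm(Z_t)=0$ for all $t$ and all $i\neq q,d$.
\end{quote}
Applying $\HH^q_\fm$ to the terms of $\cZ_\bullet$ gives a complex
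$\cH_\bullet$ of graded $P$-modules, with
\[ \cH_t=\HH^q_\fm(Z_t)\otimes_RP[-t]. \]

\begin{Lemma}\label{transfer}
Assume $(\ast)$. Let $j\geq 0$ and suppose that $s=\min\{j,c\}$ is at most $q$.
Then
\[ \HH^i_\fm(\Sym_j(E))\simeq\HH_{q-i}(\cH_\bullet)_j\qquad
\mbox{for every } i<d-s. \]
If $c\leq q$, then $\HH^i_\fm(S)\simeq\HH_{q-i}(\cH_\bullet)$ as $P$-modules
for every $i<d-c$.
\end{Lemma}
\demo The component of degree $j$ of $\cZ_\bullet$ has terms
$C_t=Z_t\otimes_R\Sym_{j-t}(F)$ for $0\leq t\leq s$. Locally on the punctured
spectrum of $R$ the sequence (\ref{presentation}) splits, so that
$\cZ_\bullet$ becomes the Koszul complex on $c$ of the variables of $P$. Hence
$\HH_t(C_\bullet)$ has finite length for $t\geq 1$. Moreover $\depth C_t\geq
q\geq t$. By the acyclicity lemma $C_\bullet$ is a resolution of $\Sym_j(E)$,
and there is a spectral sequence
\[ E_1^{-t,\,p}=\HH^p_\fm(C_t)\ \Longrightarrow\ \HH^{p-t}_\fm(\Sym_j(E)). \]
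It is concentrated in the rows $p=q$ and $p=d$, and every nonzero term of the
latter has total degree at least $d-s$. Beyond the first page, a nonzero
differential has to go from row $d$ to row $q$, so its target has total degree
greater than $d-s$. In total degree $i<d-s$ the abutment is therefore
$E_2^{i-q,\,q}=\HH_{q-i}(\cH_\bullet)_j$.

If $c\leq q$, then all of $\cZ_\bullet$ is acyclic, and the same argument
applies to this complex of $P$-modules. \QED

\begin{Proposition}\label{criterion}
Assume $(\ast)$, with $R$ factorial, $Z\subset\fm F$ and $c\leq q$. Suppose
that $\cH_\bullet\neq 0$, let $\tau$ be the largest index with $\cH_\tau\neq
0$, and set $g=q-\tau$. Assume further that$\,${\rm :}
\begin{enumerate}
\item[{\rm (i)}] $2\leq g<d-c\,${\rm ;}
\item[{\rm (ii)}] the map $\cH_\tau\to\cH_{\tau-1}$ is not injective.
\end{enumerate}
Then $S$ is factorial and, for the prime ideal $\fq=\fm S$,
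\[ \depth S_\fq=g,\qquad \dim S_\fq=d-c. \]
The non-Cohen--Macaulay locus of $S$ is $V(\fq)$, and $S$ satisfies Serre's
condition $(S_g)$ but not $(S_{g+1})$.
\end{Proposition}
\demo By Lemma~\ref{transfer} we have $\HH^i_\fm(S)=0$ for $i<g$, and
\[ \HH^g_\fm(S)\simeq\ker(\cH_\tau\lar\cH_{\tau-1})\neq 0. \]
In particular each $\Sym_j(E)$ has depth at least two. Being locally free on
the punctured spectrum, it is reflexive. Thus $S$ is factorial by Samuel's
criterion, and $\fq$ is a prime of height $d-c$ by Lemma~\ref{standard}(a).

As $\HH^q_\fm(Z_\tau)$ is supported at $\fm$, the only associated prime of the
$P$-module $\cH_\tau$ is $\fm P$. Hence its nonzero submodule $\HH^g_\fm(S)$
remains nonzero upon localizing at $\fm P$, which gives $\depth S_\fq=g$.

Finally, the ideal $\fq$ has grade $g$, so $S$ has depth at least $g$ at every
prime containing $\fq$. At any other prime, $S$ is a localization of a
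polynomial ring over some $R_\fp$, hence Cohen--Macaulay. Since $g<\dim S_\fq$,
the remaining assertions follow. \QED

\section{Factorial symmetric algebras of small depth}

In this section the module $Z$ comes from a vector bundle $\cF$ on a projective
variety $X$ whose homogeneous coordinate ring is normal and Cohen--Macaulay. We
write $\HH^i_*(\cF)=\bigoplus_{\nu\in{\mathbb Z}}\HH^i(X,\cF(\nu))$. Let
$(R,\fm)$ be the local ring at the vertex of the cone over $X$, and let $Z$ be
the localization of $\HH^0_*(\cF)$ at the vertex. Then $Z$ is reflexive, and
locally free on the punctured spectrum. Furthermore $Z_t$ is the localization
of $\HH^0_*(\wedge^t\cF)$, because both modules are reflexive and they agree
off the vertex. Consequently
\begin{equation}\label{sheaves}
\HH^0_\fm(Z_t)=\HH^1_\fm(Z_t)=0,\qquad
\HH^{i+1}_\fm(Z_t)\simeq\HH^i_*(\wedge^t\cF)\quad\mbox{for } i\geq 1.
\end{equation}

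\subsection{Pfaffian hypersurfaces}

The cokernel of a general alternating matrix of forms of even size is a maximal
Cohen--Macaulay module of rank two on the Pfaffian hypersurface (see
\cite{Beauville}). We need a module of rank two with one intermediate local
cohomology module. To obtain it we let the alternating map act on a non-split
bundle, as is done in the theory of Pfaffian subschemes of codimension three
(see \cite{Okonek}, \cite{Walter}).

\begin{Theorem}\label{pfaffian}
Let $k$ be a field. There exist a finitely generated purely transcendental
extension $K$ of $k$, equal to $k$ if ${\rm char}(k)=0$, a form $f\in
K[x_1,\ldots,x_6]$, and a finite module $E$ over
\[ R=K[x_1,\ldots,x_6]_{(x_1,\ldots,x_6)}/(f) \]
with the following properties$\,${\rm :}
\begin{enumerate}
\item[{\rm (a)}] $(R,\fm)$ is a factorial isolated singularity of dimension
five, and $E$ is locally free on its punctured spectrum$\,${\rm ;}
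\item[{\rm (b)}] $S=\Sym(E)$ is factorial$\,${\rm ;}
\item[{\rm (c)}] $\fm S$ is a prime ideal, and $S_{\fm S}$ has dimension three
and depth two.
\end{enumerate}
In particular $S$ does not satisfy $(S_3)$ and is not Cohen--Macaulay.
\end{Theorem}
\demo Let $W\neq 0$ be any graded module of finite length over
$k[x_1,\ldots,x_6]$. Its third syzygy module defines a vector bundle on $\pp^5$
whose only intermediate cohomology is $\HH^2_*\simeq W$. Adding a line bundle
if necessary and twisting, we obtain a globally generated bundle $\cG$ of even
rank $2r$ such that, for $1\leq i\leq 4$,
\begin{equation}\label{G}
\HH^i_*(\cG)\neq 0\iff i=2,\qquad\quad \HH^i_*(\cG^*)\neq 0\iff i=3.
\end{equation}
The second equivalence follows from the first by Serre duality.

We next choose an alternating map $\psi:\cG^*\to\cG$. Regard
$A=\HH^0(\pp^5,\wedge^2\cG)$ as an affine space, and let $\cX\subset\pp^5\times
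A$ be the zero scheme of the Pfaffian of the universal alternating map. The
bundle $\wedge^2\cG$ is globally generated. So, over an open set
$U\subset\pp^5$ on which $\cG$ is trivial, evaluation is a smooth morphism from
$U\times A$ to the space of alternating $2r\times 2r$ matrices. In that space
the matrices of rank at most $2r-4$ have codimension six, and the Pfaffian
hypersurface is smooth away from them. Hence $\cX$ is a divisor, and outside a
closed subset of dimension at most $\dim A-1$ it is smooth over $k$ and the
universal map has rank $2r-2$. This closed subset does not dominate $A$.

Let $K$ be the function field of $A$ and let $\psi$ be the map over $K$ given by
the generic point of $A$. Its Pfaffian is a nonzero form $f$. By the above, the
scheme $X=V(f)\subset\pp^5_K$ is regular and $\psi$ has rank $2r-2$ at every
point of $X$. If ${\rm char}(k)=0$, generic smoothness allows us to reach the
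same conclusions with $K=k$ and $\psi$ a general $k$-point of $A$.

Near a point of $X$ we can split off an invertible alternating block of size
$2r-2$ from $\psi$. What remains is an alternating $2\times 2$ matrix whose
off-diagonal entries are local equations of $X$. Thus there is an exact
sequence
\begin{equation}\label{cokernel}
0\lar\cG^*\stackrel{\psi}{\lar}\cG\lar\cF\lar 0
\end{equation}
with $\cF$ locally free of rank two on $X$. From (\ref{G}) we get
$\HH^1_*(\cF)=\HH^3_*(\cF)=0$ and an exact sequence
\begin{equation}\label{middle}
0\lar\HH^2_*(\cG)\lar\HH^2_*(\cF)\lar\HH^3_*(\cG^*)\lar 0.
\end{equation}
In particular $\cF\neq 0$, so $X$ is nonempty and $R$ is a five-dimensional
hypersurface ring with an isolated singularity. It is factorial by
Grothendieck's theorem that a complete intersection local ring is factorial if
it is factorial in codimension at most three (see \cite[XI, 3.14]{SGA2}).

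Let $Z$ be the $R$-module defined by $\cF$. By (\ref{sheaves}), its local
cohomology is nonzero in degrees $3$ and $5$ only. Choose a surjection
$F^*\to Z^*$ with $F$ finite free. Its dual embeds $Z=Z^{**}$ into $F$, and we
set $E=F/Z$. The surjection splits locally on the punctured spectrum, so $E$ is
locally free there. This proves (a). Moreover $Z\subset\fm F$. Otherwise $Z$
would map onto $R$, hence be the direct sum of $R$ and a reflexive module of
rank one, hence be free; but $\depth Z=3$.

As $Z_0\simeq Z_2\simeq R$, hypothesis $(\ast)$ holds with $d=5$, $c=2$,
$q=3$, and the only nonzero term of $\cH_\bullet$ is $\cH_1$. Now
Proposition~\ref{criterion} applies with $\tau=1$ and $g=2$, and gives (b) and
(c). \QED

\begin{Example}\label{sextic}\rm
Take $W=k$ and $\cG=\Omega^2_{\pp^5}(3)$. This bundle has rank $10$ and
determinant $\cO(6)$, and $\HH^0_*(\cG)$ is generated by $20$ elements of
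degree zero. Hence $f$ is a sextic. As $\HH^1_*(\cG^*)=0$, the sequence
(\ref{cokernel}) shows that $Z\simeq Z^*$ is generated by $20$ elements, so we
may take $F=R^{20}$. Then $E$ has rank $18$, and $S$ is a factorial ring of
dimension $23$, defined in $P=R[y_1,\ldots,y_{20}]$ by a prime ideal of height
two. By (\ref{middle}), $\HH^2_*(\cF)$ is a two-dimensional vector space
concentrated in degree $-3$. Therefore $\HH^2_\fm(S)\simeq
K[y_1,\ldots,y_{20}]^{\oplus 2}$.
\end{Example}

\begin{Corollary}\label{sharp}
The following conditions on an integer $d\geq 0$ are equivalent$\,${\rm :}
\begin{enumerate}
\item[{\rm (i)}] Every factorial symmetric algebra of a finite module over a
$d$-dimensional Gorenstein local ring is Cohen--Macaulay$\,${\rm ;}
\item[{\rm (ii)}] The same holds over every $d$-dimensional local hypersurface
ring$\,${\rm ;}
\item[{\rm (iii)}] $d\leq 4$.
\end{enumerate}
\end{Corollary}
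\demo Clearly (i) implies (ii), and (iii) implies (i) by
Theorem~\ref{dimfour}. Suppose that $d\geq 5$. Take $R$, $E$, $S$ from
Theorem~\ref{pfaffian}, let ${\bf t}$ be a set of $d-5$ variables, and put
$R'=R[{\bf t}]_{(\fm,{\bf t})}$. The symmetric algebra of $E\otimes_RR'$ is a
localization of $S[{\bf t}]$, hence factorial. It has $S[{\bf t}]_{\fm S[{\bf
t}]}$ as a further localization, hence is not Cohen--Macaulay. \QED

\subsection{Pl\"ucker rings}

In the preceding examples the cohomology is already present in $Z$. We now
turn to a family in which it first appears in a higher exterior power.

Let $k$ be a field of characteristic zero and $V$ a $k$-vector space of
dimension $n\geq 4$. Let $X$ be the Grassmannian of two-dimensional subspaces
of $V$ in its Pl\"ucker embedding, and let $\cU\subset V\otimes\cO_X$ be the
tautological subbundle, so that $\wedge^2\cU\simeq\cO_X(-1)$. The local ring
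$(R,\fm)$ at the vertex of the cone over $X$ is a factorial Gorenstein isolated
singularity of dimension $d=2n-3$ (see \cite{BV}). This singularity is
rational, since the Pl\"ucker ring is the ring of ${\rm SL}_2$-invariants of a
polynomial ring (see \cite{Boutot}).

Given $e\geq 1$, we take for $\cF$ the subbundle
$\Sym_e(\cU)\subset\Sym_e(V)\otimes\cO_X$, which has rank $c=e+1$. It defines a
submodule $Z$ of $F=\Sym_e(V)\otimes_kR$, and we set
\[ E_{n,e}=F/Z. \]
This module is locally free on the punctured spectrum.

\begin{Theorem}\label{lines}
Let $n\geq 4$ and $e\geq 1$, and write $S=\Sym(E_{n,e})$.
\begin{enumerate}
\item[{\rm (a)}] $S$ is factorial if and only if $e\leq n-3$. In this case
$E_{n,e}$ is a maximal Cohen--Macaulay module.
\item[{\rm (b)}] Assume that $e\leq n-3$. Then $S$ is Cohen--Macaulay if and
only if $(e+1)^2<4(n-2)$.
\item[{\rm (c)}] Assume that $e\leq n-3$ and $(e+1)^2\geq 4(n-2)$. Let $\tau$
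be the largest integer $t$ with $t(e+1-t)\geq n-2$, and set $g=n-1-\tau$. Then
$\fm S$ is a prime ideal defining the non-Cohen--Macaulay locus of $S$,
\[ \depth S_{\fm S}=g,\qquad \dim S_{\fm S}=2n-4-e, \]
and $S$ satisfies $(S_g)$ but not $(S_{g+1})$.
\end{enumerate}
\end{Theorem}
\demo For integers $a\geq b$ set
$\cU_{a,b}=\Sym_{a-b}(\cU)\otimes(\wedge^2\cU)^{\otimes b}$. The twist
$\cU_{a,b}(\nu)$ is the Schur functor of $\cU^*$ of weight $(\nu-b,\nu-a)$.
Bott's theorem (see \cite[4.1]{Weyman}) computes its cohomology from the
sequence
\[ (\nu-b+n-1,\ \nu-a+n-2,\ n-3,\ n-4,\ \ldots,\ 1,\ 0). \]
If two entries coincide, all cohomology vanishes. Otherwise there is a single
nonzero cohomology group; it is an irreducible representation of ${\rm GL}(V)$,
and its degree is the number of pairs of entries that appear in increasing
order. This number is $0$, $n-2$ or $2n-4=\dim X$, according as none, one or
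both of the first two entries are negative. In particular,
\begin{equation}\label{bott}
\begin{array}{lcl}
\HH^0(X,\cU_{a,b}(\nu))\neq 0 &\iff& \nu\geq a,\\[3pt]
\HH^{n-2}(X,\cU_{a,b}(\nu))\neq 0 &\iff& b-1\leq\nu\leq a-n+1.
\end{array}
\end{equation}
The first line, applied to $\cF=\cU_{e,0}$, shows that $Z\subset\fm F$.

The weights of the ${\rm GL}_2$-module $\Sym_e(k^2)$ are $(e-i,i)$ for $0\leq
i\leq e$, each with multiplicity one. So, for $0\leq t\leq c$, the highest
weight of its $t$th exterior power is
\[ (a_t,b_t)=\left(te-\binom{t}{2},\ \binom{t}{2}\right),\qquad
\mbox{with}\quad a_t-b_t=t(c-t). \]
It follows that $\wedge^t\cF$ is a direct sum of bundles $\cU_{a,b}$ with
$a\leq a_t$ and $b\geq b_t$, one of which is $\cU_{a_t,b_t}$. By
(\ref{sheaves}) and Bott's theorem, hypothesis $(\ast)$ holds with $q=n-1$. In
the grading induced by the Pl\"ucker ring, (\ref{bott}) gives
\begin{equation}\label{range}
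\HH^{n-1}_\fm(Z_t)_\nu\neq 0\iff b_t-1\leq\nu\leq a_t-n+1.
\end{equation}
Consequently
\begin{equation}\label{nonzero}
\cH_t\neq 0\iff t(c-t)\geq n-2.
\end{equation}

We claim that whenever $\cH_t\neq 0$, the differential $\cH_t\to\cH_{t-1}$ has
a nonzero kernel in degree $t$. In that degree it is a map
\[ \HH^{n-1}_\fm(Z_t)\lar\HH^{n-1}_\fm(Z_{t-1})\otimes_k\Sym_e(V). \]
It is induced by a map of bundles
$\wedge^t\cF\to\wedge^{t-1}\cF\otimes_k\Sym_e(V)$, so it preserves the
Pl\"ucker grading. By (\ref{nonzero}) we have $1\leq t\leq c-1$, and therefore
$a_t-a_{t-1}=c-t>0$. Now (\ref{range}) shows that in Pl\"ucker degree
$\nu=a_t-n+1$ the source is nonzero and the target is zero. This proves the
claim.

Suppose first that $e\geq n-2$. Then $\cH_{n-2}\neq 0$ by (\ref{nonzero}). We
apply Lemma~\ref{transfer} with $j=s=n-2$ and $i=1$, noting that $d-s=n-1>1$.
Since $\cH_{n-1}$ vanishes in degree $n-2$, the claim yields
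\[ \HH^1_\fm(\Sym_{n-2}(E_{n,e}))\simeq\HH_{n-2}(\cH_\bullet)_{n-2}\neq 0. \]
Thus $\Sym_{n-2}(E_{n,e})$ is not reflexive, and $S$ is not factorial.

From now on let $e\leq n-3$, so that $c\leq n-2<q$ and $d-c\geq n-1\geq 3$. The
largest value of $t(c-t)$ on the integers is $\lfloor c^2/4\rfloor$. If
$c^2<4(n-2)$, then $\cH_\bullet=0$, which means that $Z_1,\ldots,Z_c$ are
maximal Cohen--Macaulay. By Lemma~\ref{transfer} every $\Sym_j(E_{n,e})$ has
depth at least $d-c$, hence is reflexive. Thus $S$ is factorial, and it is
Cohen--Macaulay by Lemma~\ref{standard}(b).

If $c^2\geq 4(n-2)$, then the integer $\tau$ in (c) exists and is the largest
index with $\cH_\tau\neq 0$. As $c-1<n-2$, we have $1\leq\tau\leq c-2$.
Therefore
\[ 3\leq n+1-c\leq g<n-1\leq d-c. \]
Together with the claim, this verifies the hypotheses of
Proposition~\ref{criterion}. We obtain (c), and with it the rest of the
equivalences in (a) and (b).

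It remains to see that $E=E_{n,e}$ is maximal Cohen--Macaulay for $e\leq n-3$.
By (\ref{nonzero}) the module $Z$ is maximal Cohen--Macaulay, so
$\Ext^i_R(E,R)=0$ for $i\geq 2$. The module $\Ext^1_R(E,R)$ is the cokernel of
$F^*\to Z^*$. Before localization, the component of Pl\"ucker degree $\nu$ of
this map is the ${\rm GL}(V)$-equivariant map
\[ \Sym_e(V)^*\otimes_k\HH^0(X,\cO_X(\nu))\lar\HH^0(X,\cU_{0,-e}(\nu)). \]
For $\nu<0$ the target is zero. For $\nu\geq 0$ the map is nonzero and the
target is irreducible. Hence $\Ext^1_R(E,R)=0$ as well, and the assertion
follows by local duality. \QED

\begin{Corollary}\label{defect}
Given integers $g\geq 3$ and $\delta\geq 1$, there exist a factorial Gorenstein
local ring $R$ with an isolated rational singularity and a maximal
Cohen--Macaulay $R$-module $E$ such that $S=\Sym(E)$ is factorial, satisfies
$(S_g)$ but not $(S_{g+1})$, and has a prime $\fq$ with $\dim S_\fq-\depth
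S_\fq\geq\delta$.
\end{Corollary}
\demo Choose $n\geq\max\{2g,\delta+4\}$ and $e=n-g$. Then $e\leq n-3$ and
$2(e-1)\geq n-2$, so Theorem~\ref{lines}(c) applies with $\tau=e-1$. The ring
$S_{\fm S}$ has depth $n-e=g$ and dimension $n+g-4$. \QED

\begin{Remark}\rm
A linear form on $\Sym_e(V)$ is an equation of degree $e$ on $\pp^{n-1}$. It
vanishes on the fiber of $\Sym_e(\cU)$ over a point of $X$ exactly when the
hypersurface contains the corresponding line. Thus, for $e\leq n-3$ and before
localizing at the vertex, $\Sym(E_{n,e})$ is the bihomogeneous coordinate ring
of the universal Fano variety of lines on hypersurfaces of degree $e$. The
vanishing that makes this ring factorial is essentially the one behind the
results of Debarre and Manivel on the projective normality and the equations of
the individual Fano schemes (see \cite{DM}).
\end{Remark}

\begin{Example}\rm
The first case of Theorem~\ref{lines}(c) is $n=6$, $e=3$, that of lines on
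cubic fourfolds. Here $\dim R=9$, the module $E_{6,3}$ has $56$ generators and
rank $52$, and $S_{\fm S}$ has dimension five and depth three. The only nonzero
term of $\cH_\bullet$ is $\cH_2$, and $\HH^5_\fm(Z_2)=\HH^4(X,\cU_{5,1})$ is
one-dimensional. On the Fano variety $Y$ of a smooth complex cubic fourfold this
class accounts for $\HH^2(Y,\cO_Y)$, which is spanned by the conjugate of the
symplectic form of Beauville and Donagi (see \cite{BD}).
\end{Example}

\subsection{Relation to the factorial conjecture}

Both constructions depend on the singularity of $R$, and in both the module $E$
has infinite projective dimension. In Theorem~\ref{lines}(c) this is clear,
since $E$ is maximal Cohen--Macaulay and not free. In Theorem~\ref{pfaffian}
the module $Z$ is a non-free third syzygy of rank two. By the syzygy theorem of
Evans and Griffith, a non-free third syzygy of finite projective dimension over
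a Cohen--Macaulay local domain containing a field has rank at least three (see
\cite{EG}). The examples therefore leave open the following question, which
includes the case of a regular base ring.

\begin{Question}\rm
Let $R$ be a Cohen--Macaulay local ring and let $E$ be a finite $R$-module of
finite projective dimension. If $\Sym(E)$ is factorial, is it Cohen--Macaulay?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Avramov} L. Avramov, Complete intersections and symmetric algebras,
J. Algebra {\bf 73} (1981), 248--263.

\bibitem{Beauville} A. Beauville, Determinantal hypersurfaces, Michigan Math.
J. {\bf 48} (2000), 39--64.

\bibitem{BD} A. Beauville and R. Donagi, La vari\'et\'e des droites d'une
hypersurface cubique de dimension $4$, C. R. Acad. Sci. Paris S\'er. I Math.
{\bf 301} (1985), 703--706.

\bibitem{Bertin} M.-J. Bertin, Anneaux d'invariants d'anneaux de polyn\^omes,
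en caract\'eristique $p$, C. R. Acad. Sci. Paris S\'er. A-B {\bf 264} (1967),
A653--A656.

\bibitem{Boutot} J.-F. Boutot, Singularit\'es rationnelles et quotients par les
groupes r\'eductifs, Invent. Math. {\bf 88} (1987), 65--68.

\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay Rings}, Cambridge
University Press, Cambridge, 1993.

\bibitem{BV} W. Bruns and U. Vetter, {\it Determinantal Rings}, Lecture Notes
in Math. {\bf 1327}, Springer, Berlin, 1988.

\bibitem{DM} O. Debarre and L. Manivel, Sur la vari\'et\'e des espaces
lin\'eaires contenus dans une intersection compl\`ete, Math. Ann. {\bf 312}
(1998), 549--574.

\bibitem{EG} E. G. Evans and P. Griffith, The syzygy problem, Ann. of Math.
{\bf 114} (1981), 323--333.

\bibitem{FK} E. Freitag and R. Kiehl, Algebraische Eigenschaften der lokalen
Ringe in den Spitzen der Hilbertschen Modulgruppen, Invent. Math. {\bf 24}
(1974), 121--148.

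\bibitem{SGA2} A. Grothendieck, {\it Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, Amsterdam, 1968.

\bibitem{HSV} J. Herzog, A. Simis and W. V. Vasconcelos, On the arithmetic and
homology of algebras of linear type, Trans. Amer. Math. Soc. {\bf 283} (1984),
661--683.

\bibitem{Mori} S. Mori, Graded factorial domains, Japan. J. Math. {\bf 3}
(1977), 223--238.

\bibitem{Murthy} M. P. Murthy, A note on factorial rings, Arch. Math. {\bf 15}
(1964), 418--420.

\bibitem{Okonek} C. Okonek, Notes on varieties of codimension $3$ in $\pp^N$,
Manuscripta Math. {\bf 84} (1994), 421--442.

\bibitem{PS} C. Peskine and L. Szpiro, Dimension projective finie et
cohomologie locale, Publ. Math. IH\'ES {\bf 42} (1973), 47--119.

\bibitem{Samuel} P. Samuel, Anneaux gradu\'es factoriels et modules
r\'eflexifs, Bull. Soc. Math. France {\bf 92} (1964), 237--249.

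\bibitem{Vbook} W. V. Vasconcelos, {\it Arithmetic of Blowup Algebras}, London
Math. Soc. Lecture Note Ser. {\bf 195}, Cambridge University Press, Cambridge,
1994.

\bibitem{Walter} C. Walter, Pfaffian subschemes, J. Algebraic Geom. {\bf 5}
(1996), 671--704.

\bibitem{Weyman} J. Weyman, {\it Cohomology of Vector Bundles and Syzygies},
Cambridge Tracts in Math. {\bf 149}, Cambridge University Press, Cambridge,
2003.

\end{thebibliography}

\end{document}
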